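\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\eps}{\varepsilon}
\newcommand{\cD}{\mathcal D}
\newcommand{\cB}{\mathcal B}
\newcommand{\cH}{\mathcal H}
\newcommand{\step}[1]{\smallskip\noindent\emph{#1}}

\title{Order reconstruction in a ferronematic channel:\\ optimal ranges for instability and uniqueness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the one-dimensional ferronematic energy analysed by Dalby, Farrell, Majumdar and Xia, with elastic constant $l$ and nemato-magnetic coupling $c$. We (i) prove that an arbitrary order reconstruction (OR) solution of amplitude $A$ is unstable if $l\le a(1+c)A$ and stable if $l\ge 2(1+c)A$, where $a>0$ is an absolute constant; (ii) deduce that OR minimisers lose stability at $l\asymp 1+c^2$, whereas the last stable OR solution disappears at $l\asymp 1+c$; (iii) find the exact large-$c$ asymptotics of the uniqueness threshold; and (iv) show that all OR solutions are unstable in wide channels for a range of material constants that includes dilute suspensions, but not for all material constants.
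\end{abstract}

\section{Introduction}\label{sec:intro}
A ferronematic is a nematic liquid crystal doped with magnetic nanoparticles. Following the proposal of Brochard and de Gennes \cite{BdG}, such suspensions are of interest because they can carry a magnetisation with no applied field. In the channel model of \cite{Bisht,DFMX}, the state consists of a reduced Landau--de Gennes tensor and a planar magnetisation, subject to conflicting conditions on the two walls. The energy contains elastic constants $l_1,l_2$, proportional to the inverse square of the channel width, a coupling constant $c$, and a weight $\xi$ for the magnetic energy, which is small in dilute suspensions. \emph{Order reconstruction} (OR) solutions resolve the conflict through domain walls rather than by rotation. The basic question is for which widths they are stable.

For pure nematics, Lamy \cite{Lamy} proved uniqueness in narrow cells and, in a range of temperatures, loss of stability through a pitchfork bifurcation; see \cite{CMS} for square wells. For ferronematics, the closest work is that of Dalby, Farrell, Majumdar and Xia \cite{DFMX}, who take $\xi=1$ and $l_1=l_2=l$. Their Theorem 2.5 gives a unique critical point when $l$ exceeds a threshold that is at least $128+96c^2$. Their Theorem 3.3 states that, for fixed $c$, the OR solution \emph{of least energy} is unstable when $l$ is sufficiently small. Their computations reveal many other OR solutions, which that theorem does not cover. Later work includes numerical solution landscapes \cite{DM}, uniqueness for large elastic constants in a model with a stray field \cite{DDMS}, and two-dimensional singular limits \cite{CMSW}. We know of no earlier instability theorem for general OR solutions of this model, nor of a result on how the range of instability depends on $c$.

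Our main result, Theorem~\ref{thm:main}, decides the stability of every OR solution up to an absolute constant. If $\xi=1$, $l_1=l_2=l$, $c\ge0$, and $A$ is the amplitude of the solution, then
\[
l\le a(1+c)A\ \Longrightarrow\ \text{unstable},\qquad
l\ge 2(1+c)A\ \Longrightarrow\ \text{strictly stable}.
\]
It follows that all OR solutions are unstable for $l\le a(1+c)$ and that OR minimisers are unstable for $l\le a'(1+c^2)$. Both ranges are optimal up to the constants (Corollary~\ref{cor:ranges}). Theorem~\ref{thm:unique} shows that the uniqueness threshold is $(\lambda_*+o(1))c^2$ as $c\to\infty$, where $0.13\le\lambda_*<0.163$. So for strong coupling there is a long interval of widths in which uniqueness has failed and the OR minimiser is unstable, while another OR solution is still stable.

We also ask whether instability in wide channels holds for all material constants. Theorem~\ref{thm:wide} proves it for every OR solution when $\xi\le2$ and $l_2/l_1\le(2/\xi)^{2/3}$. Theorem~\ref{thm:counter} shows that the unrestricted statement is false: for suitable constants, strictly stable OR solutions exist in arbitrarily wide channels.

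The instability arguments in \cite{Lamy,DFMX} use the derivative of the solution as a perturbation. We use this translation mode to rule out interior layers, but our principal test functions come from rotational symmetry. A rotation mode with a slow cut-off is also used by Wang and Wu \cite{WW} for isotropic--nematic interfaces. The convexity argument for uniqueness follows \cite{Lamy,DFMX}. Blow-up arguments, Jacobi's factorisation of the second variation and comparison methods for cooperative systems are classical.

Section~\ref{sec:model} sets up the model and treats uniqueness. Section~\ref{sec:OR} contains the instability results, Section~\ref{sec:counter} the stable solutions in wide channels, and Section~\ref{sec:concl} the questions left open.

\section{Model problem}\label{sec:model}
Write $Q=Q_{11}+iQ_{12}$ and $M=M_1+iM_2$. For $l_1,l_2,\xi>0$ and $c\ge0$, the energy of \cite{DFMX} is
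\begin{equation}\label{eq:F}
\begin{gathered}
F(Q,M)=\int_{-1}^1\Big\{\frac{l_1}2|Q'|^2+\frac{\xi l_2}2|M'|^2+f(Q,M)\Big\}\,dy,\\
f(Q,M)=(|Q|^2-1)^2+\frac\xi4(|M|^2-1)^2-c\operatorname{Re}(\overline QM^2).
\end{gathered}
\end{equation}
It is defined on $W^{1,2}$ maps with $Q(-1)=M(-1)=1$ and $Q(1)=M(1)=-1$. A critical point is \emph{stable} if its second variation is nonnegative on $W^{1,2}_0$, \emph{strictly stable} if it is positive definite, and \emph{unstable} if it is not stable. Its \emph{amplitude} is
\[
A=\max\{\|Q\|_\infty,\|M\|_\infty\}\ge1 .
\]
As in \cite[Theorem 2.3]{DFMX}, evaluating the Euler--Lagrange equations at the maxima of $|Q|$ and $|M|$ gives
\[
4\|Q\|_\infty(\|Q\|_\infty^2-1)\le c\|M\|_\infty^2,\qquad \xi(\|M\|_\infty^2-1)\le2c\|Q\|_\infty .
\]
Thus $A$ is bounded independently of $l_1,l_2$, and locally uniformly in $c$. When $\xi=1$,
\begin{equation}\label{eq:max}
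|Q|\le\rho^*,\qquad |M|\le\sigma^*:=\sqrt{1+2c\rho^*},
\end{equation}
where $\rho^*$ is the largest root of $x^3-(1+c^2/2)x-c/4$. We have $\sqrt{1+c^2/2}\le\rho^*\le1+c$, and so $A\le2(1+c)$.

For large $c$ we set $Q=c\xi^{-1/2}q$, $M=c\xi^{-3/4}m$, $u=(q,m)$ and $s=c(1-y)/\sqrt{\xi l_1}$. Then $F$ is a positive multiple of
\begin{equation}\label{eq:scaled}
\begin{gathered}
\int_0^S\Big\{\frac12|q'|^2+\frac\kappa2|m'|^2+f_\eps(u)\Big\}\,ds,\qquad u(S)=-u(0)=\eps(\beta,1),\\
f_\eps(u)=(|q|^2-\beta^2\eps^2)^2+\tfrac14(|m|^2-\eps^2)^2-\operatorname{Re}(\overline qm^2).
\end{gathered}
\end{equation}
The parameters $\kappa=\sqrt\xi\,l_2/l_1$, $\beta=\xi^{-1/4}$, $\eps=\xi^{3/4}/c$ and $S=2c/\sqrt{\xi l_1}$ can take arbitrary positive values. On real pairs, $f_0=q^4+m^4/4-qm^2$. Its critical points are $0$ and $(\rho,\pm\sigma)$, where
\[
\rho=2^{-1/2},\qquad\sigma=2^{1/4},\qquad f_0(\rho,\pm\sigma)=-\tfrac14 .
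\]
As $c\to\infty$, $(\rho^*,\sigma^*)/c$ tends to $(\rho,\sigma)$ from above. Inequalities between vectors are meant componentwise.

We use the method of sub- and supersolutions \cite{Pao} for $-u_i''=g_i(u)$ in the following form. Let $\underline u\le\overline u$ be Lipschitz and enclose the boundary data. Suppose that $-\underline u_i''\le g_i(u)$ in distributions whenever $\underline u\le u\le\overline u$ and $u_i=\underline u_i$, and that the reverse inequality holds for $\overline u$. Then there is a solution between $\underline u$ and $\overline u$. Indeed, for large $\Lambda$ the compact map $u\mapsto(\Lambda-\partial^2)^{-1}(\Lambda u+g(u))$ preserves this order interval. If the system is cooperative, as it is for $f_0$ when $m\ge0$, this map is monotone. Iteration from $\overline u$ then produces a maximal solution, which dominates every subsolution in the order interval; this also works on a half-line.

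\subsection{Uniqueness results}
In this subsection $\xi=1$ and $l_1=l_2=l$.

\begin{lemma}\label{lem:convex}
(i) If $A\ge1$ and $l\ge2(1+c)A$, there is at most one critical point of amplitude at most $A$, and it is strictly stable.

(ii) If $l\ge7(1+c)$, there is a real-valued, strictly stable critical point of amplitude at most $5/4$.
\end{lemma}
\begin{proof}
For $(g,v)\in\mathbb C^2$,
\begin{equation}\label{eq:hess}
D^2f[g,v]\ge-4|g|^2+(|M|^2-1-2c|Q|)|v|^2-4c|M||g||v|.
\end{equation}
Hence $D^2f\ge-4(1+c)A$ on the convex set $\{|Q|,|M|\le A\}$. The first Dirichlet eigenvalue of $(-1,1)$ is $\pi^2/4>2$, so $F$ is uniformly convex on maps into this set. This gives (i).

For real $U=(Q,M)$ with $|Q|,|M|\le5/4$, both components of $\nabla f(U)$ are bounded by $3.2(1+c)$. The solution of $l\widetilde U''=\nabla f(U)$ with our boundary data therefore differs from $(-y,-y)$ by at most $3.2(1+c)/(2l)<1/4$ in each component. Schauder's theorem and (i) give (ii).
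\end{proof}

Let $\lambda_*$ be the supremum of those $\lambda>0$ for which
\begin{equation}\label{eq:lam}
\lambda q''=4q^3-m^2,\qquad\lambda m''=m^3-2qm,\qquad q(\pm1)=m(\pm1)=0
\end{equation}
has a nonzero, nonnegative solution.

\begin{theorem}[Uniqueness threshold]\label{thm:unique}
The critical point of $F$ is unique and strictly stable if $l\ge2(1+c^2)$. Moreover $0.13\le\lambda_*\le8/(5\pi^2)$, and for each fixed $\lambda>0$ and all sufficiently large $c$:
\begin{itemize}
\item[(i)] if $\lambda>\lambda_*$, the critical point is unique for every $l\ge\lambda c^2$;
\item[(ii)] if $\lambda<\lambda_*$, there are at least two critical points for $l=\lambda c^2$.
\end{itemize}
\end{theorem}
\begin{proof}
A minimiser exists by \cite[Theorem 2.1]{DFMX}. On the convex set \eqref{eq:max}, completing the square in \eqref{eq:hess} gives
\[
D^2f[g,v]\ge-4(1+c^2)|g|^2-(1+2c\rho^*)|v|^2\ge-4(1+c^2)(|g|^2+|v|^2).
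\]
The first assertion follows by convexity.

A solution of \eqref{eq:lam} satisfies $\lambda\int|u'|^2=\int(3qm^2-4q^4-m^4)$. Put $x=q^2/|u|^2$ and maximise over $|u|$ to get
\[
\frac{3qm^2-4q^4-m^4}{|u|^2}\le\frac{9x(1-x)^2}{4(5x^2-2x+1)}\le\frac25 .
\]
The last inequality says that $8-61x+130x^2-45x^3\ge0$ on $[0,1]$; the minimum of this cubic, near $x=0.273$, exceeds $0.1$. Hence $\lambda_*\le8/(5\pi^2)$. For $\lambda=0.13$, the functional $\int\frac\lambda2|u'|^2+f_0(u)$ is negative at $(\frac35,\frac9{10})\cos(\pi y/2)$. It thus has a nonzero minimiser, which we may take nonnegative, and $\lambda_*\ge0.13$.

(i) Take any critical points with $c\to\infty$ and $l/c^2\ge\lambda$. Along a subsequence, $l/c^2\to\lambda'\in[\lambda,\infty]$ and $(Q,M)/c$ converges in $C^1$ to a complex pair $(q,m)$ vanishing at $\pm1$. If $\lambda'=\infty$, the limit is affine and hence zero. Otherwise Kato's inequality shows that $(|q|,|m|)$ is a subsolution of \eqref{eq:lam} with parameter $\lambda'$, lying below the supersolution $(\rho,\sigma)$. It vanishes because $\lambda'>\lambda_*$. Thus all critical points have amplitude $o(c)$, and Lemma~\ref{lem:convex}(i) applies.

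(ii) Nonnegative solutions of \eqref{eq:lam} lie below $(\rho,\sigma)$ by the maximum principle. Compressing one and extending it by zero gives a subsolution for any smaller parameter. So \eqref{eq:lam} has a nonzero, nonnegative solution $v$ for each parameter $\lambda'\in(\lambda,\lambda_*)$. Put $y_0=\sqrt{\lambda/\lambda'}$ and $\omega=\sqrt{2/\lambda}$, and choose $\lambda'$ so close to $\lambda$ that $\omega(1-y_0)<\pi/2$. With $\eps=1/c$, define
\[
\underline u(y)=\begin{cases}v(y/y_0),&|y|\le y_0,\\ -\psi(y)(1,1),&|y|>y_0,\end{cases}
\qquad \psi(y)=\eps\,\frac{\sin\omega(|y|-y_0)}{\sin\omega(1-y_0)},
\]
and $\overline u=(\rho^*,\sigma^*)/c$. For the system $\lambda u''=\nabla f_\eps(u)$, $\overline u$ is a supersolution. On $|y|<y_0$ the subsolution inequalities follow from cooperativity. On $|y|>y_0$ they read
\[
-2\psi\le m^2-4\eps^2\psi+4\psi^3,\qquad-2\psi\le-(2q+\eps^2)\psi+\psi^3,
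\]
and they hold for $q\le\rho^*/c$ and large $c$. The corners at $\pm y_0$ are convex for small $\eps$, by Hopf's lemma for $v$. We obtain a critical point of amplitude comparable to $c$. It differs from the one in Lemma~\ref{lem:convex}(ii).
\end{proof}

\section{Order reconstruction solutions}\label{sec:OR}
An \emph{OR solution} is a real-valued critical point $U=(Q,M)$. An \emph{OR minimiser} minimises $F$ among real-valued maps; it exists and is an OR solution \cite[Theorem 3.1]{DFMX}. Put $t=(1-y)/\sqrt{l_1}$, $T=2/\sqrt{l_1}$, $k=\xi l_2/l_1$ and $K=\operatorname{diag}(1,k)$. Then
\begin{equation}\label{eq:OR}
Q''=4Q(Q^2-1)-cM^2,\qquad kM''=\xi M(M^2-1)-2cQM,
\end{equation}
with $U(0)=(-1,-1)$ and $U(T)=(1,1)$. Solutions are analytic, and the first equation at a minimum of $Q$ shows that $Q\ge-1$. Up to a positive factor, the second variation in the direction $(g+ih,v+iw)$ is $L[g,v]+H[h,w]$, where
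\begin{align*}
L[g,v]&=\int g'^2+kv'^2+(12Q^2-4)g^2+\big(\xi(3M^2-1)-2cQ\big)v^2-4cMgv,\\
H[h,w]&=\int h'^2+kw'^2+4(Q^2-1)h^2+\big(\xi(M^2-1)+2cQ\big)w^2-4cMhw .
\end{align*}
A \emph{Jacobi field} of either form is a solution of its Euler--Lagrange system. Translation invariance makes $U'$ a Jacobi field of $L$. Invariance under $(Q,M)\mapsto(e^{2i\phi}Q,e^{i\phi}M)$ makes
\[
Z=(2Q,M)
\]
a Jacobi field of $H$. If $Y$ is a Jacobi field of $B\in\{L,H\}$ and $\theta$ is Lipschitz, then on any compact interval
\begin{equation}\label{eq:cut}
B[\theta Y]=\int\theta'^2\,Y\cdot KY+\big[\theta^2\,Y\cdot KY'\big].
\end{equation}

On an unbounded interval, stability refers to compactly supported perturbations. It passes to locally uniform limits of solutions. Such limits exist along subsequences, in $C^2_{\rm loc}$, whenever the solutions and the coefficients of the equations are bounded. We pass to subsequences without further comment.

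\begin{lemma}\label{lem:null}
Suppose that $B\in\{L,H\}$ is nonnegative on an open interval. Let $X_n$ be compactly supported, with $\limsup B[X_n]\le0$ and $X_n\to X$ locally uniformly. Then $X$ is a Jacobi field. In particular, $X\equiv0$ if $X$ vanishes on a subinterval.
\end{lemma}
\begin{proof}
For every test function $\phi$ we have $B(X_n,\phi)^2\le B[X_n]B[\phi]\to0$.
\end{proof}

\subsection{Instability in the $l_1\to0$ limit}
The vectors $Z(0)$ and $Z(T)$ are opposite. The next proof shows that the rotation mode can be switched on, with a gain of energy, while $Z$ makes the first half of this turn.

\begin{proposition}\label{prop:sector}
Suppose that $\xi\le4k$, $k\le2$ and $k^3\le4\xi$. For each $c_0$ there is $T_0$ such that every OR solution is unstable if $0\le c\le c_0$ and $T\ge T_0$.
\end{proposition}
\begin{proof}
Let $\omega=Q+|M|$ and $\zeta=k|M|-4Q$. In the two sectors $\{\omega>0,\ \zeta>0\}$, put $\varsigma=\operatorname{sgn}M$ and decompose
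\[
Z=Z_1+Z_2,\qquad Z_1=\frac{2\omega}{k+4}(k,2\varsigma),\qquad Z_2=\frac{\zeta}{k+4}(-2,\varsigma).
\]
The two directions are $K$-orthogonal. Let $\cH=-K\partial^2+V$ be the operator of $H$. Since $\cH Z=0$,
\[
Z_1\cdot\cH Z_1=Z_2\cdot\cH Z_2=-Z_1\cdot VZ_2=-G,\qquad G:=\frac{4\omega\zeta\,\Gamma}{(k+4)^2},
\]
where
\[
\Gamma=4k(1-Q^2)+\xi(M^2-1)+c\big((2-k)|M|+2\omega\big).
\]
The first two terms of $\Gamma$ add up to
\[
(4k-\xi)(1-Q^2)+\xi(M^2-Q^2)=(4k-\xi)+(\xi M^2-4kQ^2).
\]
If $-1\le Q\le0$, the left side is positive because $|M|>|Q|$. If $Q>0$, the right side is positive because $4kQ^2<k^3M^2/4\le\xi M^2$. Thus $G>0$ in the sectors when $Q\ge-1$. Extend $G$ continuously by zero.

Define $X=0$ where $\omega\le0$, $X=Z_1$ in the sectors, and $X=Z$ where $\zeta\le0$. Let $Y=Z-X$. These are Lipschitz functions of $U$, with $X=0$ at $t=0$ and $Y=0$ at $t=T$. The quantities $X\cdot KX$ and $Y\cdot KY$ are $C^1$ functions of $U$, and their sum is $Z\cdot KZ$. In particular $X\cdot KX'$ and $Y\cdot KY'$ are continuous in $t$, so piecewise integration by parts leaves no interface terms. We get
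\[
H\big[(1-\tfrac tT)X\big]+H\big[\tfrac tTY\big]
=\frac1{T^2}\int_0^TZ\cdot KZ-\int_0^T\big((1-\tfrac tT)^2+(\tfrac tT)^2\big)G .
\]
A stable solution therefore has $\int_0^TG\le C/T$.

Suppose that there are stable solutions with $T\to\infty$ and $c\le c_0$. Translate each so that $Q(0)=0$. Since $U'$ is uniformly bounded, the new origin stays away from the endpoints. The limit is a bounded stable solution on an unbounded open interval containing $0$, and it has $G\equiv0$. Hence $M(0)=0$, and so $Z(0)=0$. After a reflection, the interval contains $(0,\infty)$. By \eqref{eq:cut},
\[
H\big[(1-t/R)_+\mathbf 1_{t>0}\,Z\big]=O(1/R).
\]
Lemma~\ref{lem:null} gives $U\equiv0$. But then $H[h,0]=\int h'^2-4h^2$, which takes negative values.
\end{proof}

A modification of the test function removes the lower bound on $k$.

\begin{theorem}[Instability of all OR solutions]\label{thm:wide}
Fix $c>0$, $0<\xi\le2$ and the ratio $l_2/l_1\le(2/\xi)^{2/3}$. If $l_1$ is sufficiently small, every OR solution is unstable.
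\end{theorem}
\begin{proof}
We have $k^3\le4\xi\le8$. By Proposition~\ref{prop:sector} we may assume $4k<\xi$, so that $k<1/2$. If the theorem fails, then letting $T\to\infty$ gives a bounded stable solution on $[0,\infty)$ with $U(0)=(-1,-1)$ and $Q\ge-1$. The integrand of $H[h,Mb]$ is $\cD+(kMM'b^2)'$, where
\[
\cD[h,b]=h'^2+4(Q^2-1)h^2+M^2(kb'^2+4cQb^2-4chb).
\]
Stability and \eqref{eq:cut}, with a slowly decaying cut-off, imply that
\begin{equation}\label{eq:free}
\int_0^\tau\cD[h,b]\ge4\alpha^2QQ'(\tau)
\quad\text{if } (h,b)(0)=0\text{ and }(h,b)(\tau)=\alpha(2Q(\tau),1).
\end{equation}
For a constant $\alpha_0$, \eqref{eq:OR} also gives
\begin{equation}\label{eq:shift}
\cD[h+2\alpha_0Q,b+\alpha_0]=\cD[h,b]+(4\alpha_0hQ'+4\alpha_0^2QQ')'.
\end{equation}

\step{Step 1: a family of test functions.} Let $0<\gamma\le2$, $d=4+k\gamma^2$ and $\omega_0=k\gamma^2/4$. For a continuous, piecewise smooth $N\ge\max\{|M|,1\}$, put
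\[
\omega=N+\gamma Q,\quad\zeta=k\gamma N-4Q,\quad
h=\frac{2k\gamma\omega}d=2Q+\frac{2\zeta}d,\quad b=\frac{4\omega}{dN}=1-\frac{\gamma\zeta}{dN}.
\]
Use $M^2b'^2\le N^2b'^2$, the equation for $Q$, and the identities
\[
N^2\big((\omega/N)'\big)^2=\omega'^2-(\omega^2N'/N)'+\omega^2N''/N,\qquad\omega'^2=(\omega\omega')'-\omega(N''+\gamma Q'').
\]
They give, in the sense of measures,
\begin{equation}\label{eq:N}
\begin{gathered}
\cD[h,b]\le\Pi'-\frac{4\omega\zeta}{d^2}\,\Gamma_N,\qquad
\Pi=\frac{4k\gamma\omega}{d^2}\Big(d\,Q'+\frac{\zeta N'}N\Big),\\
\Gamma_N=k\gamma\frac{N''}N+4k\gamma(1-Q^2)+\frac{cM^2}{N^2}(4\omega-k\gamma^2N).
\end{gathered}
\end{equation}
Our main choice is $N=N_*:=\max\{|M|,1,\omega_0-\gamma Q\}$. Then $\omega\ge\omega_0$ and the singular part of $N''$ is nonnegative. Where $\zeta\ge0$ we have $-1\le Q\le N/4$. Using $\xi\ge4k$ and $k\gamma^2\le2$, we find there that
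\[
\begin{aligned}
\Gamma_N&\ge4k\gamma(M^2-Q^2)+2c\omega\ge2c\omega&&\text{where }N=|M|,\\
\Gamma_N&\ge4k\gamma(1-Q^2)&&\text{where }N=1,\\
\Gamma_N&=4\omega\big(cM^2/N^2+k\gamma(1-Q^2)/N\big)&&\text{where }N=\omega_0-\gamma Q.
\end{aligned}
\]
In the second case $Q\ge(\omega_0-1)/\gamma$, and this number will exceed $-1$ for our choices of $\gamma$. Thus $\Gamma_N\ge0$ on $\{\zeta\ge0\}$, with a positive lower bound when $U$ is outside any given neighbourhood of $(-1,0)$.

\step{Step 2: starting the test function.} Let $t_*\le\infty$ be the first time at which $Q=-1/2$.

Suppose first that $|M|>1$ somewhere on $(0,t_*)$. By \eqref{eq:OR}, $|M|$ is convex wherever $|M|\ge1$ and $Q\le0$. Once it exceeds $1$, it therefore grows at least linearly while $Q\le0$. So $Q$ has a first zero $t_2$. Take $\gamma=2$, with $N=\max\{|M|,-2Q\}$ on $[0,t_2]$ and $N=N_*$ afterwards. Both formulae give $|M|$ near $t_2$. On $[0,t_2]$, either $\omega=0$, or $N=|M|>1$ and $\Gamma_N\ge2c\omega$. Also $h=b=\Pi=0$ at $t=0$. In this case set $\alpha_0=0$.

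Suppose instead that $|M|\le1$ on $(0,t_*)$. The coefficient of $w^2$ in $H$ is then at most $-c$ on this interval, so $t_*<\infty$. Let $\mu=\sqrt{2c/k}$, and let $b_0(t)=\mu t$ for $t\le1/\mu$ and $b_0(t)=e^{\mu t-1}$ for $t\ge1/\mu$. For $t\le t_*$,
\[
\int_0^t\cD[0,b_0]\le r(t)\,b_0(t)^2,\qquad
r(t)=\begin{cases}k/t,&t\le1/\mu,\\k\mu e^{2-2\mu t},&t\ge1/\mu.\end{cases}
\]
We claim that $4|Q|Q'>r$ at some $t_2\in(0,t_*)$. If not, put $t_1=\min\{t_*,1/\mu\}$ and $x=|Q(t_1)|\ge1/2$. Since $Q''\ge-c$ on $[0,t_*]$,
\[
1-x\le t_1Q'(t_1)+\frac{ct_1^2}2\le\frac k{4x}+\frac k4 .
\]
This forces $x>2/3$, and hence $t_1=1/\mu$. Integrating $4|Q|Q'\le r$ over $(t_1,t_*)$ now gives $7/18<2x^2-1/2\le k/2$, a contradiction.

Note that $Q'(t_2)>0$, so $Q(t_2)>-1$. Choose $\gamma\in(0,2)$ with $1+\gamma Q(t_2)=k\gamma^2/4$, and take $N=N_*$ for $t\ge t_2$. Then $N=1$ just after $t_2$. Put $\alpha_0=-h(t_2)/(2Q(t_2))$. At $t_2$, substitution of $\omega=\omega_0$ and $\zeta=4/\gamma$ gives
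\[
h+2\alpha_0Q=0,\qquad
\Pi+4\alpha_0hQ'+4\alpha_0^2QQ'=\frac{h^2Q'}{\omega_0^2|Q|}=4|Q|Q'(b+\alpha_0)^2 .
\]
Extend $(h+2\alpha_0Q,b+\alpha_0)$ continuously to $[0,t_2]$ by a multiple of $(0,b_0)$. By the choice of $t_2$, the integral of $\cD$ over $[0,t_2]$ is at most $4|Q|Q'(b+\alpha_0)^2$, evaluated at $t_2$.

\step{Step 3: ending the test function.} In both cases, let $\alpha=1+\alpha_0$, and let $\tau>t_2$ be such that $\zeta\ge0$ on $[t_2,\tau]$. At $\tau$, the pair $(h+2\alpha_0Q,b+\alpha_0)$ differs from $\alpha(2Q,1)$ by $O(\zeta(\tau))$, and
\[
\Pi+4\alpha_0hQ'+4\alpha_0^2QQ'=4\alpha^2QQ'+O(\zeta(\tau)).
\]
Interpolate the difference linearly to zero on $[\tau,\tau+1]$. Then \eqref{eq:free}--\eqref{eq:N} give
\[
\int_{t_2}^\tau\omega\zeta\,\Gamma_N\le C\zeta(\tau),
\]
with $C$ independent of $\tau$. The left side is positive and nondecreasing. So $\zeta$ stays bounded away from zero on $[t_2,\infty)$, and $\int_{t_2}^\infty\Gamma_N<\infty$. As $U$ is Lipschitz, Step 1 shows that $U\to(-1,0)$. The coefficient of $w^2$ in $H$ then tends to $-\xi-2c$, contradicting stability.
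\end{proof}

\subsection{The limit problems for $c\to\infty$}
From now on we use the variables of \eqref{eq:scaled}. We keep the notation $L$, $H$, $Z=(2q,m)$, with $K=\operatorname{diag}(1,\kappa)$. For $\eps=0$ the OR system is
\begin{equation}\label{eq:limit}
q''=4q^3-m^2,\qquad\kappa m''=m^3-2qm .
\end{equation}
It has the first integral $E=\frac12u'\cdot Ku'-f_0(u)$. Let $\cB=[0,\rho]\times[-\sigma,\sigma]$.

\begin{lemma}[Boundary layer]\label{lem:layer}
For each $\kappa>0$, \eqref{eq:limit} has a solution $u_0=(q_0,m_0)$ on $[0,\infty)$ with $u_0(0)=0$ and $u_0'>0$, which converges exponentially to $(\rho,\sigma)$. It satisfies $m_0^2\le2q_0$, and also $m_0\le2q_0$ if $\kappa=1$. Every solution $u:[0,\infty)\to\cB$ with $u(0)=0$ and $E=1/4$ equals $(q_0,\pm m_0)$.
\end{lemma}
\begin{proof}
Let $u_0$ be the maximal solution between $0$ and $(\rho,\sigma)$ with $u_0(0)=0$. On a long interval with zero boundary data, the energy has a nonzero, nonnegative minimiser. Its extension by zero is a subsolution, so $u_0\not\equiv0$. The functions $u_0((s-r)_+)$, $r>0$, are also subsolutions, so $u_0$ is nondecreasing. It therefore tends to $(\rho,\sigma)$ and has $E=1/4$. The convergence is exponential because $D^2f_0(\rho,\sigma)$ is positive definite. Hopf's lemma for $u_0$ and the strong maximum principle for $u_0'$ give $u_0'>0$ on $[0,\infty)$.

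The function $m_0^2-2q_0$ vanishes at $0$ and at infinity. At a positive maximum we would have $m_0''>0$ and $q_0''<4q_0^3-2q_0\le0$, which is impossible. Likewise, if $\kappa=1$, a positive maximum of $m_0-2q_0$ is excluded by
\[
(m_0-2q_0)''=m_0^3-8q_0^3+2m_0(m_0-q_0),
\]
and $\sigma<2\rho$.

For $u$ as in the last assertion, $(q,|m|)$ is a subsolution and so lies below $u_0$. Hence $0\le q'(0)\le q_0'(0)$ and $|m'(0)|\le m_0'(0)$. Equality of the first integrals forces equality in both. Uniqueness for the Cauchy problem finishes the proof.
\end{proof}

Set $u^S(s)=u_0(s)+u_0(S-s)-(\rho,\sigma)$.

\begin{lemma}[Uniform invertibility]\label{lem:inv}
There are $\delta,C,S_0>0$, depending on $\kappa$, with the following property. Let $S\ge S_0$, and let $W$ be a continuous symmetric matrix field on $[0,S]$ with $\|W-D^2f_0(u^S)\|_\infty\le\delta$. Then $-K\partial^2+W$ is positive definite under Dirichlet conditions, and for all $X\in C^2$,
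\[
\|X\|_{C^1}\le C\big(\|KX''-WX\|_\infty+|X(0)|+|X(S)|\big).
\]
\end{lemma}
\begin{proof}
The vector $D^2f_0(\rho,\sigma)(1,1)=(6-2\sigma,\,2\sigma^2-2\sigma)$ is positive. Choose $R$ so that $D^2f_0(u_0)(1,1)$ has a positive lower bound on $[R-1,\infty)$. Let $\theta=2-(1-s/R)_+^p$. For large $p$,
\[
\big(-K\partial^2+D^2f_0(u_0)\big)(\theta u_0')=-K(\theta''u_0'+2\theta'u_0'')
\]
is nonnegative everywhere and positive on $[0,R-1]$. Put
\[
\Psi(s)=(\theta u_0')(s)+(\theta u_0')(S-s)+\eta(1,1),
\]
and let $\widetilde W$ be $W$ with its off-diagonal entries replaced by $-|W_{12}|$. Choose $\eta$ small, then $\delta$ small and $S_0$ large. This gives $-K\Psi''+\widetilde W\Psi\ge\eta'(1,1)$, with $\eta'>0$ independent of $S$ and $W$.

Suppose that $\tau=\max_{i,s}|X_i|/\Psi_i>0$ is attained at an interior point, say with $X_i>0$. At that point $(-KX''+WX)_i\ge\tau\eta'$. This proves the bound for $\|X\|_\infty$, and the bound for $X'$ follows by interpolation. Applied to an eigenfunction, the same inequality shows that every eigenvalue is positive.
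\end{proof}

\begin{lemma}[Stable limit profiles]\label{lem:liouville}
(i) Let $\kappa=1$. Let $u$ be a stable solution of \eqref{eq:limit} with values in $\cB$, defined either on $\mathbb R$, or on $[0,\infty)$ with $u(0)=0$. Then $u\equiv0$ or $E=1/4$.

(ii) Let $u$ be a bounded solution of $q''=-m^2$, $m''=-2qm$ on an unbounded interval. If both forms $\int h'^2+w'^2\mp2qw^2-4mhw$ are nonnegative, then $u\equiv0$.
\end{lemma}
\begin{proof}
(i) We first show that a stable solution on $\mathbb R$ is constant if $m^2$ attains its supremum. If $m\equiv0$, then $q$ is convex and bounded, so $q\equiv0$. Otherwise let the maximum be at $0$, and reflect so that $q'(0)\le0$. Let $\phi$ solve $\phi''=12q^2\phi$ with $\phi(-R)=0$ and $\phi(0)=1$. It is increasing and convex, so $\phi'(-R)\le1/R$. From $q'''=12q^2q'-(m^2)'$ we obtain
\[
q'(0)\phi'(0)-q''(0)=\int_{-R}^0\phi'\,\big(m(0)^2-m^2\big)+\phi'(-R)q'(-R)\ge-\frac CR .
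\]
Let $X_R$ equal $(q'(0)\phi,0)$ on $[-R,0]$, $(1-s/R)u'$ on $[0,R]$, and zero elsewhere. It is continuous because $m'(0)=0$. By \eqref{eq:cut},
\[
L[X_R]=q'(0)\big(q'(0)\phi'(0)-q''(0)\big)+O(1/R)\le C/R .
\]
By Lemma~\ref{lem:null}, the limit $X$ as $R\to\infty$ is a Jacobi field. Its second component vanishes for $s<0$, so the second Jacobi equation gives $mX_1=0$ there. Hence $X\equiv0$, and $u$ is constant.

Now let $u$ be as in the statement. Translate it along a sequence on which $m^2$ tends to its upper limit at an unbounded end. The limit solution is constant, by the previous paragraph. If the upper limit is positive, the constant is $(\rho,\pm\sigma)$ and $E=1/4$. Otherwise the constant is $0$ and $E=0$. Suppose that $E=0$. On the half-line, this gives $u'(0)=0$ and $u\equiv0$. On the line, $m\to0$ at both ends, so $m^2$ attains its supremum and again $u\equiv0$.

(ii) We may assume that the interval contains $[0,\infty)$. There $q$ is bounded and concave, hence nondecreasing, and $\int_0^\infty m^2<\infty$. Thus $m$ and $u'$ tend to zero. Taking $h=0$ in the two forms shows that $q\to0$, so $q\le0$. The first integral gives $|u'|^2=2|q|m^2\le|u|^3$. If $u\not\equiv0$, it follows that $|u|\ge4/(s+s_0)^2$ for some $s_0>0$. Since $m^2$ is convex and tends to zero, $m$ does not change sign; say $m\ge0$. Taking $h=w$ in the second form gives
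\[
\int w'^2\ge\int(|q|+2m)w^2\ge\int\frac{4w^2}{(s+s_0)^2}.
\]
This contradicts the optimality of the constant $1/4$ in Hardy's inequality.
\end{proof}

\subsection{A stability criterion for OR solutions}

\begin{theorem}[Stability is decided by $(1+c)A/l$]\label{thm:main}
Let $\xi=1$ and $l_1=l_2=l$. There is an absolute constant $a>0$ such that, for every $c\ge0$, an OR solution of amplitude $A$ is unstable if $l\le a(1+c)A$, and strictly stable if $l\ge2(1+c)A$.
\end{theorem}
\begin{proof}
The second assertion is Lemma~\ref{lem:convex}(i). For the first, suppose that there is a sequence of stable OR solutions with $(1+c)A/l\to\infty$. Recall that $A\le2(1+c)$. Proposition~\ref{prop:sector} then shows that $c\to\infty$, and it follows that $S=2c/\sqrt l\to\infty$. Here $\kappa=\beta=1$ and $\eps=1/c$.

\step{Step 1: the amplitude is comparable to $c$.} Suppose that $A/c\to0$. Consider $U/A$ in the variable $\sqrt{cA}\,t$, centred where the amplitude is attained. The interval has length $2\sqrt{cA/l}\to\infty$. The cubic and linear terms of \eqref{eq:OR} acquire the factors $A/c$ and $1/(cA)$. The limit is a nonzero solution as in Lemma~\ref{lem:liouville}(ii), which is impossible.

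\step{Step 2: the boundary layers.} We return to $u=U/c$ on $[0,S]$. Since $q\ge-\eps$, every limit of translates of $u$ takes values in $\cB$. Up to translation and reflection, it is as in Lemma~\ref{lem:liouville}(i). By Step 1 one such limit is nonzero, so the constants $\frac12|u'|^2-f_\eps(u)$ tend to $1/4$. Hence \emph{every} limit has $E=1/4$. By Lemma~\ref{lem:layer}, each of $u(s)$ and $u(S-s)$ converges locally to $(q_0,\pm m_0)$. Moreover, every limit is nonzero, so it has $q>0$ at interior points by the strong maximum principle. Consequently, with $J=[1,S-1]$ and a fixed $p_0>0$, we eventually have
\[
P:=12q^2-4\eps^2\ge p_0\ \text{ on }J,\qquad q'(1)>0>q'(S-1).
\]

\step{Step 3: there are no interior layers.} Put $\mu=m^2$. Suppose that $\mu(z)\le\sigma^2-3\delta$, with $\delta>0$ fixed, at points $z$ such that $z\to\infty$ and $S-z\to\infty$. Let $x_0$ and $x_1$ maximise $\mu$ on $[1,z]$ and $[z,S-1]$ respectively. By Step 2 and \eqref{eq:max}, $\mu(x_i)\to\sigma^2$. So both maxima are interior, and $m'(x_i)=0$. Let $w=m'\mathbf 1_{(x_0,x_1)}$, and let $h\in W^{1,2}_0(J)$ solve $-h''+Ph=\mu'\mathbf 1_{(x_0,x_1)}$. The differentiated equation for $m$ gives
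\begin{equation}\label{eq:Lhw}
L[h,w]=\int_{x_0}^{x_1}\mu'\,(q'-h).
\end{equation}
Let $\phi_\pm$ solve $\phi''=P\phi$, with $\phi_-$ increasing from $\phi_-(1)=0$ and $\phi_+$ decreasing to $\phi_+(S-1)=0$. Normalise them by $\phi_-'\phi_+-\phi_-\phi_+'=1$. Since $-(q')''+Pq'=\mu'$, Green's formula gives $q'-h=\alpha_+\phi_+-\alpha_-\phi_-$ on $(x_0,x_1)$, where
\[
\alpha_+=\frac{q'(1)}{\phi_+(1)}+\int_1^{x_0}\phi_-'\,\big(\mu(x_0)-\mu\big),\qquad
\alpha_-=\frac{-q'(S-1)}{\phi_-(S-1)}+\int_{x_1}^{S-1}|\phi_+'|\,\big(\mu(x_1)-\mu\big).
\]
Both numbers are positive. As $\mu'$ is bounded, there is a fixed $r>0$ with $\mu\le\min_i\mu(x_i)-\delta$ on $[z-r,z+r]$. Also $\phi_+(z-r)\ge(1+p_0r^2/2)\phi_+(z)$. Therefore
\begin{align*}
\int_{x_0}^{x_1}\phi_+\mu'
&=\phi_+(x_1)\big(\mu(x_1)-\mu(x_0)\big)+\int_{x_0}^{x_1}|\phi_+'|\,\big(\mu-\mu(x_0)\big)\\
&\le\Big(|\mu(x_1)-\mu(x_0)|-\tfrac12\delta p_0r^2\Big)\phi_+(z),
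\end{align*}
which is eventually negative. By symmetry, $\int_{x_0}^{x_1}\phi_-\mu'>0$. So \eqref{eq:Lhw} is negative, contradicting stability.

Every interior limit thus has $m^2\equiv\sigma^2$, and hence $q\equiv\rho$. In particular $m$ has one sign on $J$. The change $m\mapsto-m$ preserves the equations and stability. After making it if necessary,
\[
\|u-u^S\|_\infty\to0,\qquad u(S)=-u(0)=\eps(1,\varsigma),\qquad\varsigma\in\{1,-1\}.
\]

\step{Step 4: a slow twist lowers the energy.} The difference $\Delta(s)=u(s)-u(S-s)$ solves $\Delta''=W\Delta$, where $W$ is an average of $D^2f_\eps$ and $\|W-D^2f_0(u^S)\|_\infty\to0$. Lemma~\ref{lem:inv} gives $|u'(0)+u'(S)|\le C\eps$. Let $\nu=(2,\varsigma)$, so that $Z(S)=-Z(0)=\eps\nu$. Then
\[
p:=\nu\cdot Z'(0)\to4q_0'(0)+\varsigma m_0'(0)\ge2q_0'(0)>0,\qquad-\nu\cdot Z'(S)=p+O(\eps),
\]
where we used $m_0\le2q_0$. Put $\chi=(1-s)_+$ and $Y=\eps\big(\chi(s)-\chi(S-s)\big)\nu$. Then $Z+Y$ vanishes at both ends. Fix $\Lambda>0$. Let $\theta=1$ on $[0,1]$ and $\theta=1-\Lambda\eps$ on $[S-1,S]$, and let $\theta$ be affine in between. Since $\theta$ is locally constant on the support of $Y$, \eqref{eq:cut} and an integration by parts give
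\begin{align*}
H[\theta(Z+Y)]&=\int_0^S\theta'^2|Z|^2-\big[\theta^2Z\cdot Z'\big]_0^S+H[\theta Y]\\
&\le\frac{C\Lambda^2\eps^2}S-\eps p+(1-\Lambda\eps)^2\eps p+C\eps^2
=\eps^2\big(C-2\Lambda p+o(1)\big).
\end{align*}
Here $C$ does not depend on $\Lambda$. For large $\Lambda$ the right side is eventually negative, which is the final contradiction.
\end{proof}

\begin{corollary}[Optimal ranges]\label{cor:ranges}
Let $\xi=1$ and $l_1=l_2=l$. There are absolute constants $a,a'>0$ such that, for all $c\ge0$:
\begin{itemize}
\item[(i)] every OR solution is unstable if $l\le a(1+c)$, and a strictly stable OR solution exists if $l\ge7(1+c)$;
\item[(ii)] every OR minimiser is unstable if $l\le a'(1+c^2)$, and the OR minimiser is strictly stable and is the only critical point if $l\ge2(1+c^2)$.
\end{itemize}
\end{corollary}
\begin{proof}
Part (i) follows from Theorem~\ref{thm:main}, since $A\ge1$, and from Lemma~\ref{lem:convex}(ii). For (ii), compare in \eqref{eq:scaled} with the map equal to $(\rho,\sigma)$ on $[1,S-1]$ and affine near the ends. If $c\ge c_0$ and $S\ge S_1$, with $c_0,S_1$ absolute, this shows that an OR minimiser has $\int f_\eps\le-S/8$. Since $f_\eps\ge-(A/c)^3$, we get $A\ge c/2$. For small $a'$, Theorem~\ref{thm:main} now settles the case $c\ge c_0$, and (i) settles $c\le c_0$. The last assertion is part of Theorem~\ref{thm:unique}.
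\end{proof}

\begin{remark}
Either part contains \cite[Theorem 3.3]{DFMX}, and our proof is independent of the argument given there. That argument multiplies $U'$ by a fixed interior cut-off. The negative term it isolates still depends on $l$, and would need to be compared with the remainder terms.
\end{remark}

\section{Stable OR solutions in wide channels}\label{sec:counter}
Step 4 above relied on $p\ne0$. For general material constants, the corresponding coefficient can be made to vanish. Stability is then decided at the next order.

\begin{theorem}[Persistence of stability]\label{thm:counter}
There are $c,\xi>0$ and a ratio $l_2/l_1$ for which $F$ has a strictly stable OR solution for all sufficiently small $l_1$.
\end{theorem}
\begin{proof}
We must find $\kappa,\beta,\eps$ such that \eqref{eq:scaled} has a strictly stable real solution for all large $S$. Given $\kappa$, write $u_0'(0)=(\dot q,\dot m)$ and choose
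\begin{equation}\label{eq:beta}
\beta=\frac{\kappa\dot m}{4\dot q}.
\end{equation}

\step{Step 1: construction.} Let $L_0$ be the form $L$ at $u_0$ on $(0,\infty)$, with $\eps=0$. It is coercive on $W^{1,2}_0$: apply Lemma~\ref{lem:inv} to $W=D^2f_0(u^S)-\delta I$ and let $S\to\infty$. For each $v\in\mathbb R^2$, the minimiser $X$ of $L_0$ with $X(0)=v$ is thus the unique decaying Jacobi field with this value, and it decays exponentially. Write $-KX'(0)=\Sigma v$. The matrix $\Sigma$ is symmetric, and the minimum equals $v\cdot\Sigma v$. Since $u_0''(0)=0$, we have $\Sigma(\dot q,\dot m)=0$. Reducing both vectors below modulo $(\dot q,\dot m)$ gives
\begin{equation}\label{eq:ThL}
\Theta_L:=(4\beta,-1)\cdot\Sigma(\beta,-1)=(1+r)\big(1+\tfrac r4\big)\Sigma_{22},\qquad r=\frac{\kappa\dot m^2}{\dot q^2}.
\end{equation}

Let $\Phi$ be the decaying Jacobi field with $\Phi(0)=(\beta,-1)$. For $S\ge S(\eps)$, the map
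\[
u^S(s)-\eps\Phi(s)+\eps\Phi(S-s)
\]
satisfies $Ku''=\nabla f_\eps(u)$ and $u(S)=-u(0)=\eps(\beta,-1)$ up to errors that are uniformly $O(\eps^2)$. For small $\eps$, Lemma~\ref{lem:inv} and the contraction principle give an exact solution $u$ within $O(\eps^2)$ of it in $C^1$. The same lemma shows that $L$ is positive definite at $u$. Changing the sign of $m$ gives the boundary data of \eqref{eq:scaled}. It remains to show that $H$ is positive definite at $u$.

\step{Step 2: reduction to the ends.} On an interval where $q,m>0$, the equations give
\begin{equation}\label{eq:ground}
H[q\phi_1,m\phi_2]=\int q^2\phi_1'^2+\kappa m^2\phi_2'^2+qm^2(\phi_1-2\phi_2)^2+\big[qq'\phi_1^2+\kappa mm'\phi_2^2\big].
\end{equation}
Fix $R>0$. For small $\eps$ we have $q,m>0$ on $[R,S-R]$. By \eqref{eq:ground} on that interval, it suffices to prove that
\[
H^R[h,w]:=H_{[0,R]}[h,w]-\Big(\frac{q'}qh^2+\kappa\frac{m'}mw^2\Big)(R)
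\]
is positive definite on maps vanishing at $0$, both for $u$ and for its reflection. These two solutions equal $u_0\mp\eps\Phi+O(\eps^2)$ in $C^1[0,R]$.

Let $H_0^R$ be the same form at $u_0$, with $\eps=0$. By \eqref{eq:ground}, it is nonnegative on maps vanishing at $0$, and its kernel is spanned by $(2q_0,m_0)$. It is therefore coercive on $\{Y:Y(0)=0,\ Y_1(R)=0\}$, and so is $H^R$ for small $\eps$. Define
\[
\Theta_H=\min\{H_0^R[Y]:\ Y(0)=(2\beta,-1),\ Y_1(R)=0\}.
\]
We have $Z(0)=\mp\eps(2\beta,-1)$. By \eqref{eq:beta}, the first-order term cancels in
\[
Z\cdot KZ'(0)=\mp\eps\,(4\beta,-1)\cdot Ku'(0)=-\eps^2\Theta_L+O(\eps^3).
\]
Any $X$ with $X(0)=0$ can be written as $\theta Z-Y$, with $\theta\in\mathbb R$, $Y_1(R)=0$ and $Y(0)=\theta Z(0)$. Since $H^R(Z,\phi)=-KZ'(0)\cdot\phi(0)$ for every $\phi$,
\[
H^R[X]=\theta^2\,Z\cdot KZ'(0)+H^R[Y]\ge\theta^2\eps^2\big(\Theta_H-\Theta_L+o(1)\big)
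\]
as $\eps\to0$, uniformly in $S\ge S(\eps)$. The case $\theta=0$ is covered by coercivity. So the theorem follows once we find $\kappa$ and $R$ with $\Theta_H>\Theta_L$.

\step{Step 3: the choice of $\kappa$ and $R$.} Let $\ell=\kappa^{1/3}\to0$, and set $\hat q(x)=q_0(\ell x)/\ell$ and $\hat m(x)=m_0(\ell x)/\sqrt\ell$. The first integral bounds $q_0'$ independently of $\kappa$. By Lemma~\ref{lem:layer},
\[
\hat m^2\le2\hat q\le Cx,\qquad\hat m''=\hat m(\hat m^2-2\hat q)\le0,\qquad\hat q''=\ell^2(4\ell^2\hat q^3-\hat m^2).
\]
Along a sequence, $\hat m\to m_\infty$ in $C^1_{\rm loc}[0,\infty)$, and $\kappa\dot m^2=\ell^2\hat m'(0)^2\to0$. Since $\dot q^2+\kappa\dot m^2=1/2$, it follows that $r\to0$ and $2\hat q\to\sqrt2\,x$. Define
\[
V_L=3m_\infty^2-\sqrt2\,x,\qquad V_H=m_\infty^2+\sqrt2\,x,\qquad
I(V)=\inf\int_0^\infty w'^2+Vw^2,
\]
where the infimum is over $w$ of bounded support with $w(0)=1$. We have $V_L\le V_H$. The inequality is strict for small $x>0$, because $m_\infty=O(x)$. Hence $\max\{I(V_L),0\}<I(V_H)$. Testing $L_0$ with $(0,w(s/\ell))$ and using \eqref{eq:ThL}, we obtain
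\[
\limsup\,\ell^{-2}\Theta_L\le\max\{I(V_L),0\}.
\]

Now take $R=\ell x_0$, and let $Y=(h,w)$ be admissible for $\Theta_H$. Since $h(R)=0$,
\[
\int_0^R h'^2-4m_0hw\ge\int_0^R R^{-2}h^2-4m_0hw\ge-4R^2\int_0^Rm_0^2w^2 .
\]
Concavity gives $\hat m'(x_0)/\hat m(x_0)\le1/x_0$. In the variable $x$, therefore,
\[
\ell^{-2}H_0^R[Y]\ge\int_0^{x_0}w'^2+\big((1-4\ell^2x_0^2)\hat m^2+2\hat q\big)w^2\,dx-\frac{w(x_0)^2}{x_0}.
\]
Also $w(x_0)^2\le C\int_{x_0-1}^{x_0}(w'^2+w^2)$. For large $x_0$ we conclude that
\[
\liminf\,\ell^{-2}\Theta_H\ge\Big(1-\frac C{x_0}\Big)\min_{w(0)=1}\int_0^{x_0}w'^2+V_Hw^2 .
\]
The right side tends to $I(V_H)$ as $x_0\to\infty$. Choosing $x_0$ large and then $\kappa$ small gives $\Theta_H>\Theta_L$.
\end{proof}

\begin{remark}
In this construction $\beta$ is small, so $\xi=\beta^{-4}$ is large. The example is therefore not a dilute suspension, in agreement with Theorem~\ref{thm:wide}.
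\end{remark}

\section{Conclusions}\label{sec:concl}
For $\xi=1$ and equal elastic constants, the stability of an OR solution is governed by the ratio $(1+c)A/l$. Strong coupling thus creates two critical widths. In units of the nematic correlation length, uniqueness and the stability of the OR minimiser are lost at widths of order $c^{-1}$, while a stable OR solution survives up to widths of order $c^{-1/2}$. Instability of all OR solutions in wide channels extends to dilute suspensions and to unequal elastic constants in the range of Theorem~\ref{thm:wide}, but some restriction on the constants is necessary.

Several questions remain. The constants $a$ and $a'$ come from compactness and are not explicit. We have not shown that, for fixed $c$, the values of $l$ admitting a stable OR solution form an interval. We also do not know the exact boundary between the regimes of Theorems~\ref{thm:wide} and~\ref{thm:counter}, or whether the OR minimiser is unstable in wide channels for all material constants.

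\end{document}
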